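# Stable inversion of the persistent homology and Euler characteristic transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent homology transform and the Euler characteristic transform are known to determine a tame shape. We prove that they determine it stably, in every dimension and from finitely many noisy directions. For shapes of bounded complexity we obtain Lipschitz and Hölder bounds with optimal exponents. For shapes of bounded total curvature we obtain a Hölder bound that is independent of any mesh and controls the whole normal cycle. This is a quantitative form of Fu's uniqueness theorem for Legendrian cycles, and we show that its best exponent decays exponentially with the dimension. Consequences include convergence rates for curvature measures under $C^0$ perturbations, and injectivity on a class of manifolds whose total curvature may be infinite.

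## 1. Introduction

Turner, Mukherjee and Boyer [TMB] proved that a polyhedron in $\mathbb R^3$ is determined by the persistence diagrams, and even the Euler curves, of its height functions. They then compared shapes by comparing these data in finitely many directions. That use requires more than injectivity: shapes with nearly equal transforms should be nearly equal. We prove this with explicit rates.

### Previous results

- **Injectivity.** Using Schapira's inversion formula [Sc], Ghrist–Levanger–Mai [GLM] and Curry–Mukherjee–Turner [CMT] extended injectivity to compact definable sets in all dimensions. Fu's uniqueness theorem [Fu2] gives it for further classes with normal cycles; see Commaret [Co]. Suitably nondegenerate polyhedra are determined by exact data in finitely many adaptively chosen directions [CMT].
- **Forward stability.** Close shapes have close transforms in several senses [CEH, MB, G+], and the transform can be approximated from samples [AC].
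- **Inverse stability.** For convex bodies both transforms reduce to the support function, where estimates are classical [Vi]. Inverse estimates also exist for other invariants, such as the Radon transform of sheaves [PS] and distributed persistence [SWB]. To our knowledge, no rate was known for either transform on general polyhedra or smooth surfaces.
- **Normal cycles.** Convergence rates are known for convex bodies [HS], for offsets [CCLT], and for approximations with accurate normals [CM]. Cohen-Steiner and Commaret [CC] recently proved that normal cycles of bounded mass are continuous under $C^0$ convergence. Their proof uses compactness and gives no rate.

### Notation

Throughout, $d\ge2$, and a *shape* is a nonempty compact subset of the closed unit ball $\mathbb B\subset\mathbb R^d$. Balls $B(x,s)$ are closed, and homology has field coefficients. Constants $C,c>0$ depend only on $d$ unless stated otherwise.

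For $v\in S^{d-1}$, the Euler characteristic transform is $E_A(v,t)=\chi(A\cap\{x\cdot v\le t\})$. The persistent homology transform assigns to $v$ the barcodes of the same filtration. Let $n_A(v)$ be the number of distinct finite endpoints of bars, and put $\kappa(A)=\int n_A(v)\,dv$.

For two shapes $A,A'$ we use the following quantities.

- $D(v)$ is the length of $\{t:E_A(v,t)\ne E_{A'}(v,t)\}$, and $\Delta=\int D(v)\,dv$. Thus $\Delta$ is the measure of the set of half-spaces on which the Euler characteristics differ.
- $b(v)$ is the bottleneck (interleaving) distance in direction $v$, maximized over degrees, and $d_\infty=\sup_v b(v)$.
- $d_W$ is the distance of [TMB]: the 1-Wasserstein distance of the diagrams, summed over degrees and integrated over $v$.

Finally, $V$ is any $\eta$-net of $S^{d-1}$. The case $V=S^{d-1}$, $\eta=0$ is allowed. We have
$$\Delta\le d_W,\qquad D(v)\le2\big(n_A(v)+n_{A'}(v)\big)b(v),\qquad d_\infty\le\sup_Vb+2\eta. \tag{1}$$
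The first inequality holds because an Euler curve is a signed sum of indicators of bars. The second holds because the Betti numbers agree at every $t$ farther than $b(v)$ from all endpoints; compare [CC]. The third follows from stability of persistence [CEH].

### Bounded complexity

Let $\mathcal P_N$ be the class of shapes that are unions of at most $N$ compact convex *cells*, where every nonempty intersection of cells is a cell. It contains the simplicial and cubical complexes with at most $N$ faces.

Call $A$ *$\lambda$-resolved* if every ball $B(a,r)$ with $a\in A$ and $0<r\le2$ contains a ball $B(x,\lambda r)$, with $x\in A$, that meets $A$ in a convex set. Convex sets, solids with an interior cone condition, and polyhedra are each $\lambda$-resolved for some $\lambda>0$.

**Theorem 1.** *Let $\mathcal F$ be $\mathcal P_N$, or a family of shapes definable in an o-minimal structure on the real field. There is a constant $K=K(\mathcal F)$, with $K=CN^{d+2}$ for $\mathcal P_N$, such that the following holds. Let $A,A'\in\mathcal F$, and let $\varepsilon$ be any one of*
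$$\sup_VD+\eta,\qquad \sup_Vb+\eta,\qquad \Delta^{1/d}.$$

*(a) For every $x\in\mathbb R^d$, we have $\chi(A\cap B(x,s))=\chi(A'\cap B(x,s))$ for all $s>0$ outside a set of length at most $K\varepsilon$.*

*(b) $\operatorname{vol}(A\triangle A')\le K\varepsilon$.*

*(c) If both shapes are $\lambda$-resolved, their Hausdorff distance satisfies $d_H(A,A')\le K\varepsilon/\lambda$.*

In particular, $k$ well-spread directions determine a shape to within $O(k^{-1/(d-1)})$, plus a multiple of the noise. Section 7 shows that this rate and the exponents $1$ and $1/d$ are optimal, and that (c) needs a nondegeneracy hypothesis.

### Bounded total curvature

The constant in Theorem 1 grows when a mesh is refined. Our main theorem removes this dependence.

A *Legendrian cycle* is a compactly supported integral $(d-1)$-current $T$ in $\mathbb R^d\times S^{d-1}$ with $\partial T=0$ and $T\llcorner(v\cdot dx)=0$. Its slice over almost every $v$ is a finite set of points with integer multiplicities. Let $E_T(v,t)$ be the total multiplicity of those points with $x\cdot v\le t$, and let $\Delta(T)$ be the measure of $\{E_T\ne0\}$. Write $\mathbf M$ for mass and
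$$\mathbb F(T)=\sup\{T(\omega):\|\omega\|_\infty\le1,\ \|d\omega\|_\infty\le1\}$$
for the flat norm. Fu's uniqueness theorem says that $\Delta(T)=0$ implies $T=0$.

**Theorem 2.** *Let $\alpha=\alpha_d=6^{-d}/((d+1)(d+3))$ and $M\ge1$. Every Legendrian cycle $T$ in $\mathbb B\times S^{d-1}$ with $\mathbf M(T)\le M$ satisfies*
$$\mathbb F(T)\le CM^2\,\Delta(T)^{\alpha}.$$
*No such inequality holds with an exponent greater than $2^{1-d}$, whatever the dependence on $M$.*

Every compact subanalytic set and every compact set of positive reach has a *normal cycle* $N_A$ [Fu1, Fu2, RZ]. We use inward normals. Then $N_A$ is a Legendrian cycle supported over $A$, with $E_{N_A}=E_A$ almost everywhere. Up to a universal sign, its projection to $\mathbb R^d$ is the boundary of the $d$-current $[\![A]\!]$. The curvature measures of $A$ are $f\mapsto N_A(f\varphi_j)$ for fixed smooth forms $\varphi_j$. For a smooth surface in $\mathbb R^3$, the mass $\mathbf M(N_A)$ is comparable to $\int(1+|k_1|)(1+|k_2|)$.

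**Corollary 3.** *Let $A,A'$ be shapes of these types, with normal cycles of mass at most $M$, where $M\ge1$. Then $\mathbb F(N_A-N_{A'})$, $\operatorname{vol}(A\triangle A')$, and the bounded-Lipschitz distances between corresponding curvature measures are all at most*
$$CM^2\Delta^\alpha\le CM^2d_W^{\,\alpha}.$$
*If also $\kappa(A),\kappa(A')\le M$, which is automatic for sets of positive reach, they are at most $CM^3(\sup_Vb+\eta)^\alpha$.*

This gives a rate in the main theorem of [CC]. Suppose smooth domains $X_i\subset\mathbb B$ with $\mathbf M(N_{X_i})\le M$ lie at homotopy distance $\epsilon_i\to0$ from $X$. It is shown in [CC] that $d_\infty(X_i,X)\le\epsilon_i$ and $N_{X_i}\to N_X$. Applying Corollary 3 to $X_i,X_j$ and letting $j\to\infty$ gives
$$\mathbb F(N_{X_i}-N_X)\le CM^3\epsilon_i^\alpha.$$

**Corollary 4.** *Let $A,A'$ be shapes of reach at least $\tau\in(0,1]$. Then*
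$$d_H(A,A')\le C\tau^{-4}\big(\sup_Vb+\eta\big)^{\alpha/d}.$$
*Conversely, $d_\infty\le d_H$ whenever $d_H<\tau$.*

The next corollary concerns the question in [TMB] about more general manifolds. The manifolds in it need not be definable or have finite total curvature.

**Corollary 5.** *If $1-\alpha/(4d)<\gamma\le1$, the persistent homology transform is injective on the images of $C^{1,\gamma}$ embeddings of closed smooth manifolds in $\mathbb R^d$.*

We do not determine the exact exponent in Theorem 2. The obstruction $2^{1-d}$ is proved for Legendrian cycles; for pairs of shapes we prove only the obstruction $1/d$. Our estimates apply to every shape in the class that fits the data, but we do not give an efficient algorithm for finding one.

## 2. Proof of Theorem 1

We may assume $\chi(A)=\chi(A')$, since otherwise $\varepsilon=\infty$. Put $h=\sup_vD(v)\le2$.

We use the functorial nerve theorem [BKRR] in this form: if finite families of compact convex sets $C_i\subset C_i'$ have the same nerve, the inclusion of their unions is a homotopy equivalence. It gives $n_A(v)\le N$ on $\mathcal P_N$. On a definable family the same bound holds for some $N$, by Hardt's triviality theorem [vdD, Ch. 9].

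The second inequality in (1) also applies to one shape viewed in two directions. Together with stability, it shows that $D$ is $8N$-Lipschitz. Hence
$$h\le\sup_VD+8N\eta\le4N\sup_Vb+8N\eta,\qquad \Delta\ge ch(h/N)^{d-1}.$$
So $h\le CN\varepsilon$ in every case. We first prove (a) with an exceptional set of length at most $K'h$, where $K'=CN^d$ for $\mathcal P_N$.

**Convex cells.** By inclusion–exclusion,
$$1_A-1_{A'}=\sum_{i=1}^m1_{K_i}-\sum_{i=1}^m1_{L_i},$$
where the $K_i,L_i$ are cells of $A$ or $A'$, possibly repeated. The sums have the same number of terms because $\chi(A)=\chi(A')$.

Translate $x$ to the origin. Put $f_i(v)=\min_{y\in K_i}y\cdot v$ and $g_i(v)=\min_{y\in L_i}y\cdot v$. Let $f_{(k)},g_{(k)}$ denote the $k$-th largest values. Then
$$E_A(v,t)-E_{A'}(v,t)=\#\{i:f_i(v)\le t\}-\#\{i:g_i(v)\le t\},$$
which is nonzero for $t$ strictly between $f_{(k)}(v)$ and $g_{(k)}(v)$. Therefore $|f_{(k)}-g_{(k)}|\le h$ on the sphere, and by homogeneity on $\mathbb B$.

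For $s>0$ define the following subsets of $\mathbb B$:
$$C_i(s)=\{f_i\ge s\},\qquad X_k(s)=\{f_{(k)}\ge s\},\qquad Y_k(s)=\{g_{(k)}\ge s\}.$$
The $C_i(s)$ are compact and convex, and $X_k(s)$ is the union of their $k$-fold intersections. By separation,
$$\bigcap_{i\in I}C_i(s)\ne\emptyset\iff\operatorname{dist}\Big(0,\operatorname{conv}\bigcup_{i\in I}K_i\Big)\ge s.$$
If this distance is positive, the nearest point lies in a supporting hyperplane. By Carathéodory's theorem it lies in the convex hull of at most $d$ cells.

Call a number *exceptional* if it is $0$ or the distance from the origin to the convex hull of at most $d$ cells. There are at most $(2N)^d+1$ such numbers. Suppose $[s-h,s+h]$ contains none. By the nerve theorem, the composite inclusion
$$X_k(s+h)\subset Y_k(s)\subset X_k(s-h)$$
is a homotopy equivalence, and both ends are equivalent to $X_k(s)$. So each Betti number of $X_k(s)$ is at most that of $Y_k(s)$. By symmetry they are equal.

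Since $\sum_k1_{X_k(s)}=\sum_i1_{C_i(s)}$, and similarly for the $Y_k$, additivity of $\chi$ gives
$$\#\{i:\operatorname{dist}(0,K_i)\ge s\}=\sum_k\chi(X_k(s))=\sum_k\chi(Y_k(s))=\#\{i:\operatorname{dist}(0,L_i)\ge s\}.$$
None of these distances equals $s$. Hence $B(0,s)$ meets as many $K_i$ as $L_i$, which proves (a).

**Definable families.** The set $\{v\in S^{d-1}:(y-x)\cdot v\le s\}$ is the whole sphere if $|y-x|\le s$, and a closed cap otherwise. As in [Sc], Fubini's theorem for Euler integration gives
$$\int_{S^{d-1}}E_A(v,x\cdot v+s)\,d\chi(v)=\chi(A)+(-1)^{d-1}\chi(A\cap B(x,s)). \tag{2}$$

Euler curves are right-continuous. By cell decomposition, $E_A-E_{A'}$ is therefore a sum of boundedly many nonzero multiples of indicators of disjoint bands
$$\{(v,t):v\in\Sigma,\ f(v)\le t<g(v)\}.$$
Here $\Sigma$ is a definable cell, $f,g$ are continuous and definable, and $0<g-f\le h$.

A band contributes a multiple of $\chi(F_s)-\chi(G_s)$ to the difference of the integrals (2), where
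$$F_s=\{v\in\Sigma:f(v)-x\cdot v\le s\},\qquad G_s=\{v\in\Sigma:g(v)-x\cdot v\le s\}.$$
These Euler characteristics are those of Borel–Moore homology. We have closed inclusions
$$F_{s-h}\subset G_s\subset F_s\subset G_{s+h}.$$

By Hardt's theorem with parameters, both defining functions are trivial fibrations over the complementary intervals of a finite set, whose size is bounded in terms of $\mathcal F$. Suppose $[s-h,s+h]$ avoids this set. Then $F_s\setminus F_{s-h}$ and $G_{s+h}\setminus G_s$ are products with a half-open interval, so their Borel–Moore homology vanishes. Both composites of two consecutive inclusions thus induce isomorphisms, and hence so does $G_s\subset F_s$. Every band contributes zero, which proves (a).

**Parts (b) and (c).** If $x\in A\triangle A'$, the Euler characteristics in (a) differ for all $s<\operatorname{dist}(x,\partial A\cup\partial A')$. So $A\triangle A'$ lies within distance $K'h$ of $\partial A\cup\partial A'$. The part of $\mathbb B$ within distance $r$ of these boundaries has volume at most $CNr$ for $\mathcal P_N$, and at most $C(\mathcal F)r$ for a definable family [YC]. This proves (b).

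For (c), suppose $a\in A$ and $\operatorname{dist}(a,A')>r$. Choose $B(x,\lambda r)\subset B(a,r)$ as in the definition. For $0<s\le\lambda r$ the two Euler characteristics are $1$ and $0$, so $\lambda r\le K'h$. The same holds with $A$ and $A'$ interchanged. ∎

## 3. A planar inequality

The proof of Theorem 2 has two parts. We first show that if one front of a Legendrian cycle encloses little volume, then so do all its rotated fronts. We then recover the cycle from these fronts by Fourier analysis. Standard facts about currents are taken from [Fe2, Ch. 4].

Let $\mathbb H^n=\mathbb R^n_q\times\mathbb R^n_p\times\mathbb R_t$. A *Legendrian cycle in $\mathbb H^n$* is a compactly supported integral $n$-cycle $S$ with $S\llcorner(dt-p\cdot dq)=0$.

Its *front* $(q,t)_\#S$ is the boundary of a unique compactly supported integer-valued BV function $\psi_S$ on $\mathbb R^{n+1}$. Up to a universal sign, $\psi_S(q,t)$ is the total multiplicity of the slice of $S$ over $q$ at heights at most $t$. For $n=1$ it is the winding number of the front. Put
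$$e(S)=\operatorname{vol}\{\psi_S\ne0\}.$$
This quantity is subadditive. The Sobolev and Hölder inequalities give
$$\|\psi_S\|_1\le C_n\,\mathbf M(S)\,e(S)^{1/(n+1)}. \tag{3}$$

A unitary map $U:q+ip\mapsto q'+ip'$ acts on $\mathbb H^n$ by setting $t'=t+\frac12(p'\cdot q'-p\cdot q)$. This action preserves $dt-p\cdot dq$. In this section and in Proposition 7, cycles are supported in $\{|(q,p)|\le R\}$, and constants may depend on $n$ and $R$. In particular, $\mathbf M(US)\le C\mathbf M(S)$.

**Lemma 6.** *For every Legendrian cycle $\Gamma$ in $\mathbb H^1$, every rotation $U$, and every $0<\sigma\le1$,*
$$e(U\Gamma)\le C\big(\sigma^{1/3}\mathbf M(\Gamma)+\sigma^{-5/3}e(\Gamma)\big). \tag{4}$$

*Proof.* Write $m=\mathbf M(\Gamma)$.

**Step 1: polygonal approximation.** By [Fe2, 4.2.25], $\Gamma$ is a countable sum of closed Lipschitz curves whose masses add up to $m$. As there is no cancellation, each is Legendrian.

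Measure lengths in the $(q,p)$-plane, so that they are invariant under $U$. On a Legendrian arc of length $\ell$ starting at $(q_0,p_0,t_0)$,
$$|q-q_0|\le\ell,\qquad|t-t_0-p_0(q-q_0)|\le\ell^2. \tag{5}$$
The front of a closed curve $\gamma$ of length $\ell$ therefore lies in a parallelogram of area $4\ell^3$. Hence $e(U\gamma)\le4\ell^3$ for every $U$.

Discard the curves of length at most $\sigma$. Cut the others into at most $2m/\sigma$ arcs of length at most $\sigma$. Replace each arc by the Legendrian lift of a path consisting of a segment parallel to the $q$-axis, a segment parallel to the $p$-axis, and an axis-parallel square loop. Choose the signed area of the square to give the correct final value of $t$. By (5), its side is at most $\sigma$.

Call the resulting cycle $\Gamma'$. The difference $\Gamma-\Gamma'$ is a sum of closed curves of length at most $7\sigma$ and total length at most $Cm$. Thus
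$$e\big(U(\Gamma-\Gamma')\big)\le Cm\sigma^2\quad\text{for every }U. \tag{6}$$
The front of $\Gamma'$ consists of at most $6m/\sigma$ straight *edges*, of length at most $C\sigma$ and slopes $|p_i|\le R':=R+1$.

**Step 2: reading the rotated front.** Write $q'=q\cos\theta+p\sin\theta$ and $p'=-q\sin\theta+p\cos\theta$. Rotation by $\pi$ preserves $e$, so we may assume $0<\theta<\pi$. Put
$$k=\cot\theta,\qquad P=p+kq,\qquad Z=t+\tfrac12kq^2-Pq.$$
A direct calculation gives $q'=P\sin\theta$ and $t'=Z+\frac12P^2\sin\theta\cos\theta$. Therefore
$$e(U\Gamma')=\mu\{w\ne0\},\qquad d\mu=\sin\theta\,da\,ds,$$
where $w(a,s)$ is the winding number of $(P,Z)$ along $\Gamma'$ about $(a,s)$.

Associate with $(a,s)$ the parabola $t=g(q)=s+aq-\frac12kq^2$, which is a line if $k=0$. Then
$$P-a=p-g'(q),\qquad Z-s=t-g(q)-q(P-a).$$
A homotopy through shears shows that $w$ is the winding number of $(p-g'(q),\,t-g(q))$ about the origin.

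Almost every parabola is transverse to the edges and avoids both their endpoints and the intersections of non-collinear edges. Call its crossing with edge $i$ *rising* if $p_i>g'$ there, and *falling* otherwise. Compute $w$ by counting intersections with the positive first coordinate axis. Up to a global sign, $w$ is then the sum of the jumps of the compactly supported step function
$$q\mapsto\psi_{\Gamma'}(q,g(q))$$
at the rising crossings.

Call the intervals between consecutive crossings *gaps*. Split the sequence of crossings into blocks at the gaps where the step function vanishes. The jumps in each block sum to zero. So if $w\ne0$, some block contains both types of crossing. There is then a *mixed gap*: one on which $\psi_{\Gamma'}\ne0$, with one rising end and one falling end.

At the rising end $g'<R'$, and at the falling end $g'>-R'$. So the closure of a mixed gap contains a point where $|g'|\le R'$.

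Put $h=\sigma^{5/3}$. Call a gap *short* if its length is at most $h\sin\theta$, and *long* otherwise. On an interval of length $h\sin\theta$, the derivative $g'$ varies by at most $h$.

**Step 3: long mixed gaps.** Such a gap contains an interval of length $h\sin\theta$ on which $|g'|\le R'+1$ and $\psi_{\Gamma'}(q,g(q))\ne0$. For fixed $q$, the map $(a,s)\mapsto(g'(q),g(q))$ preserves area. By Fubini's theorem,
$$\mu\{\text{there is a long mixed gap}\}\le2(R'+1)\,e(\Gamma')/h. \tag{7}$$

**Step 4: short mixed gaps.** Fix the edges $i,j$ carrying the rising and falling ends. Let $t_i,t_j$ be their affine functions, and put $\xi=|p_i-p_j|$.

Parametrize the parabola by the abscissa $q_0$ of the rising end and by $u=p_i-g'(q_0)>0$. In these parameters, $da\,ds=u\,dq_0\,du$. Throughout the gap we have $p_j-h\le g'\le p_i+h$. Consequently
$$u\le\xi+h,\qquad|t_i(q_0)-t_j(q_0)|=|g(q_0)-t_j(q_0)|\le(\xi+h)h.$$
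If $\xi\ge h$, then $q_0$ lies in an interval of length $4h$, and $u\le C$. If $\xi<h$, then $u\le2h$, and $q_0$ lies in an interval of length $C$. In either case the pair $(i,j)$ accounts for $\mu$-measure at most $Ch$.

Tile the front plane by squares $Q$ of side $\sigma$. On a short mixed gap $|g'|\le R'+1$, so its two ends are within distance $C\sigma$ of each other. Let $L_Q$ be the number of edges within this distance of $Q$. Then $\sum_QL_Q\le Cm/\sigma$.

The parabolas having a short mixed gap with rising end in $Q$ have measure at most $ChL_Q^2$. They also have measure at most $C\sigma$. Indeed, $a=g'(q_0)+kq_0$ lies in an interval of length $C/\sin\theta$. For fixed $a$, the possible $q_0$ lie in an interval of length at most $\sigma$ on which $|g'|\le R'+1$. This confines $s$ to an interval of length $C\sigma$.

Taking the geometric mean of the two bounds gives
$$\mu\{\text{there is a short mixed gap}\}\le C\sqrt{\sigma h}\sum_QL_Q\le Cm\sqrt{h/\sigma}. \tag{8}$$
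Combining (6), (7) and (8),
$$e(U\Gamma)\le C\Big(m\sigma^2+\frac{e(\Gamma)+m\sigma^2}{h}+m\sqrt{h/\sigma}\Big).$$
Since $h=\sigma^{5/3}$, this proves (4). ∎

## 4. Proof of the inequality in Theorem 2

**Proposition 7.** *Let $S$ be a Legendrian cycle in $\mathbb H^n$ with $\mathbf M(S)\le M$, where $M\ge1$. Its projection $\bar S=(q,p)_\#S$ satisfies $\mathbb F(\bar S)\le CM^2e(S)^{\alpha_n}$.*

*Proof.* The claim is trivial if $e(S)\ge1$. Otherwise fix $\epsilon\in(e(S),1]$.

**Step 1: all fronts are small.** First let $U$ rotate only the $(q_1,p_1)$-plane. Slice $S$ by $y=(q_2,\dots,q_n)$ and project the slices to the coordinates $(q_1,p_1,t)$. For almost every $y$ this gives a Legendrian cycle $\Gamma_y$ in $\mathbb H^1$, since $y$ is constant on the slice. Slicing commutes with push-forward and, up to sign, with boundary. Hence
$$e(S)=\int e(\Gamma_y)\,dy,\qquad e(US)=\int e(U\Gamma_y)\,dy,\qquad\int\mathbf M(\Gamma_y)\,dy\le\mathbf M(S).$$
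Integrating Lemma 6 shows that (4) holds for $S$. With $\sigma=\delta^{1/2}$, it says that one such rotation turns a bound $e\le CM\delta$, where $\delta\le1$, into a bound $e\le C'M\delta^{1/6}$.

Every unitary matrix is a diagonal unitary matrix multiplied on both sides by real orthogonal matrices. Real orthogonal matrices preserve $e$, and a diagonal one is a product of $n$ planar rotations. So $e(US)\le CM\epsilon^{6^{-n}}$ for all $U\in U(n)$. By (3),
$$\beta:=\sup_U\|\psi_{US}\|_1\le CM^2\epsilon_1,\qquad\epsilon_1=\epsilon^{6^{-n}/(n+1)}. \tag{9}$$

**Step 2: a Fourier bound.** Regard $\bar S$ as a measure with values in $\Lambda_n\mathbb R^{2n}$. We claim that its Fourier transform satisfies
$$|\widehat{\bar S}(\zeta)|\le C\beta|\zeta|^2. \tag{10}$$

Since $S$ is a cycle annihilating $dt-p\cdot dq$, it also annihilates the differential of this form. The tangent planes of $\bar S$ are therefore Lagrangian almost everywhere. So $\widehat{\bar S}(\zeta)$ lies in the complex span $W$ of the unit Lagrangian $n$-vectors.

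Inner products with these $n$-vectors separate the points of $W$, and they are exactly the forms $U^*(dq_1\wedge\dots\wedge dq_n)$. By equivalence of norms on $W$ and unitary invariance of $\beta$, it suffices to bound
$$S\big(e^{i\zeta\cdot(q,p)}\,dq_1\wedge\dots\wedge dq_n\big).$$

A real orthogonal change of coordinates makes the exponential independent of $p_2,\dots,p_n$. A rotation of the $(q_1,p_1)$-plane then makes it independent of $p_1$. In the new coordinates the form is
$$f(q)\,(a_1\,dq_1+a_2\,dp_1)\wedge dy,$$
where $dy=dq_2\wedge\dots\wedge dq_n$, $a_1^2+a_2^2=1$ and $|\partial_1^2f|\le|\zeta|^2$. Let $S'$ be the transformed cycle.

The form $f\,dq_1\wedge dy$ is exact, so $S'$ vanishes on it. For the other term, use in turn $S'(d(p_1f\,dy))=0$, the Legendrian condition, and the definition of $\psi_{S'}$:
$$S'(f\,dp_1\wedge dy)=-S'(p_1\,\partial_1f\,dq_1\wedge dy)=-S'(\partial_1f\,dt\wedge dy)=\pm\int\psi_{S'}\,\partial_1^2f.$$
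This proves (10).

**Step 3: interpolation.** Let $\bar S_r$ be a mollification of $\bar S$ at scale $r\le1$. The homotopy formula gives $\mathbb F(\bar S-\bar S_r)\le CMr$. By (10) and Plancherel's theorem in $\mathbb R^{2n}$,
$$\mathbf M(\bar S_r)\le C\|\bar S_r\|_{L^2}\le C\beta r^{-n-2}.$$
Take $r=\epsilon_1^{1/(n+3)}$, use (9), and let $\epsilon\downarrow e(S)$. ∎

**From the sphere bundle to $\mathbb H^d$.** Let $T$ be as in Theorem 2. In coordinates $(r,\rho,z)$, let $\Lambda$ be the closed polygonal curve with $dz=\rho\,dr$ whose front is the boundary of the triangle
$$1\le r\le2,\qquad0\le z\le z_+(r):=3\min(r-1,\,2-r).$$
Over the three corners, $\Lambda$ runs parallel to the $\rho$-axis. Let $S$ be the push-forward of $T\times\Lambda$ under
$$q=rv,\qquad p=x+\rho v,\qquad t=r\,x\cdot v+z.$$
The form $dt-p\cdot dq$ pulls back to $r\,v\cdot dx+dz-\rho\,dr$. So $S$ is a Legendrian cycle in $\mathbb H^d$, with $|q|\le2$, $|p|\le4$ and $\mathbf M(S)\le CM$.

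Slicing over $q=rv$, with $1<r<2$, gives
$$\psi_S(rv,t)=\pm\Big[E_T\big(v,t/r\big)-E_T\big(v,(t-z_+(r))/r\big)\Big],$$
and $\psi_S$ vanishes elsewhere. Hence $e(S)\le C\Delta(T)$.

On the open set $\{1<|q|<3/2,\ |p|<2\}$ only the bottom edge of $\Lambda$ contributes, because $|x+3v|\ge2$. There $\bar S$ is the image of $T\times(1,3/2)$ under $(x,v,r)\mapsto(rv,x)$.

Choose a smooth function $\phi_1$ supported in $(1,3/2)$ with integral $1$. Choose a smooth function $\phi_2$ supported in $\{|p|<2\}$ and equal to $1$ on $\mathbb B$. With $\pi(q,p)=(p,q/|q|)$, we have
$$T(\omega)=\pm\bar S\big(\phi_1(|q|)\,\phi_2(p)\,d|q|\wedge\pi^*\omega\big).$$
Thus $\mathbb F(T)\le C\,\mathbb F(\bar S)\le CM^2\Delta(T)^\alpha$, by Proposition 7. ∎

## 5. The exponent must decay exponentially

Put $n=d-1$. For small $\delta>0$ we construct a Legendrian cycle $T$ with
$$\mathbf M(T)\le C,\qquad\mathbb F(T)\ge c\delta,\qquad\Delta(T)\le C\delta^{2^n}. \tag{11}$$
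This completes the proof of Theorem 2.

**Polyhedral cycles.** Let $K\subset\mathbb R^n_q\times\mathbb R_t$ be a finite intersection of upper half-spaces $\{t\ge p\cdot q+a\}$. Let $\mathcal L(1_K)$ be the current of integration over the triples $(q,p,t)$ such that $p$ is the slope of a supporting hyperplane at $(q,t)\in\partial K$.

This is the normal cycle of $K$ in slope coordinates. So $\mathcal L$ extends additively to integer combinations $\psi$ of such indicators, and depends locally on $\psi$. If $\psi$ has compact support, then $\mathcal L(\psi)$ is a Legendrian cycle in $\mathbb H^n$ with front function $\pm\psi$.

**The construction.** Set
$$\ell_k=\delta^{2^{k-1}},\qquad r_k(t)=\ell_k\big(1+\operatorname{dist}(t/\ell_k^2,\mathbb Z)\big).$$
Then $|r_k'|=1/\ell_k$ away from corners, and $\delta\ell_1\cdots\ell_k=\ell_k^2$. Put $y_i=t-q_i$, let $y_{(k)}$ be the $k$-th largest of these numbers, and define
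$$\Omega=\{(q,t):0\le t\le\delta,\ \ y_i\ge0\text{ for all }i,\ \ y_{(k)}\le r_k(t)\text{ for all }k\}.$$
Its volume is at most $C\delta\ell_1\cdots\ell_n=C\delta^{2^n}$.

No wall of $\Omega$ is vertical. The function $\psi(q,t)=\lim_{t'\downarrow t}1_\Omega(q,t')$ is therefore a Boolean function of upper half-spaces, and $S=\mathcal L(\psi)$ is defined.

**The mass is bounded.** At a point of $\Omega$, call an index $i$

- *steep* if $y_i=0$;
- *of level $k$* if $y_i=y_{(k)}=r_k(t)$;
- *free* otherwise.

Call the point *special* if $t\in\{0,\delta\}$, or if $t$ is a corner of $r_k$ for a level $k$ occurring at that point.

Near the point, $\psi$ is a Boolean function of at most $2n+1$ upper half-spaces. A steep index supplies the slope $e_i$. An index of level $k$ supplies a slope parallel to $e_i$ of size at most $2\ell_k$, or two such slopes at a corner. The walls $t=0,\delta$ supply the slope $0$. So $S$ has bounded multiplicity, and its fibre over the point lies in the convex hull of these slopes.

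Fix the types of all indices and the order of the $y_i$. There are boundedly many choices. If no level occurs, the corresponding mass is clearly bounded. Otherwise let $k$ be the largest level that occurs, and let $f$ be the number of free indices.

Give an index $i$ the weight $w_i=1$ if it is steep, $w_i=2\ell_{k'}$ if it has level $k'$, and $w_i=2\ell_j$ if it is free and $y_i$ has rank $j$. Free coordinates satisfy $0\le y_i\le w_i$ and $p_i=0$, while the others satisfy $|p_i|\le w_i$.

Every non-steep index of rank $j$ has $w_i\le4\ell_j$. Since $y_{(k)}>0$, the indices of ranks $1,\dots,k$ are not steep. Therefore
$$\prod_iw_i\le C\ell_1\cdots\ell_k=C\ell_k^2/\delta. \tag{12}$$

Special points occur at no more than $C\delta/\ell_k^2$ values of $t$. At each value, the base lies in an $f$-dimensional box and the fibre in an $(n-f)$-dimensional box, contributing mass at most $C\prod w_i$. By (12) the total is bounded.

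The non-special points are parametrized by $t\in[0,\delta]$ and the free $y_i$, with $|\partial q/\partial t|\le C/\ell_k$. Their $(f+1)$-dimensional measure is at most $C(\delta/\ell_k)\prod_{\rm free}w_i$. Each fibre lies in the convex hull of $n-f$ points of a box whose sides are at least $\ell_k$. Its $(n-f-1)$-dimensional measure is thus at most $C\ell_k^{-1}\prod_{\rm not\ free}w_i$. By (12) the product is bounded. Hence $\mathbf M(S)\le C$.

**The flat norm is at least $c\delta$.** Fix a smooth function $\phi$ of integral $1$, supported in the interior of $\operatorname{conv}(0,e_1,\dots,e_n)$. For small $\delta$, a fibre of $S$ can meet its support only where all indices are steep. Near such points,
$$\psi=1_{K_0}-1_{K_\delta},\qquad K_a=\{t\ge\max(a,q_1,\dots,q_n)\}.$$
Only the fibres over the vertices of $K_0$ and $K_\delta$ contribute to the following integral, so
$$S\big(t\,\phi(p)\,dp_1\wedge\dots\wedge dp_n\big)=\pm\delta.$$

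Finally, transport $S$ to $\mathbb B\times S^{d-1}$ by the fixed smooth embedding
$$x=\tfrac12(p,\ t-p\cdot q),\qquad v=(q,1)/|(q,1)|.$$
It pulls $v\cdot dx$ back to a multiple of $dt-p\cdot dq$, and $x\cdot v=t/(2|(q,1)|)$. The image $T$ is therefore Legendrian, with $\Delta(T)\le C\operatorname{vol}\Omega$. This proves (11). ∎

## 6. Proofs of the corollaries

We use the following facts about a shape $A$ of reach at least $\tau\le1$ [Fe1, Fu1, RZ]. Let $A_s$ be its closed $s$-neighbourhood and $\pi_A$ the nearest-point projection.

- For $0<s\le\tau/2$, the map $(x,v)\mapsto x-sv$ carries $N_A$ to $\pm\partial[\![A_s]\!]$. Its inverse is $y\mapsto(\pi_Ay,(\pi_Ay-y)/s)$, and $\pi_A$ is 2-Lipschitz on $A_s$.
- The area of $\partial A_s$ is at most $d\operatorname{vol}(A_s)/s$.
- For almost every $v$, the sublevel sets change homotopy type only at heights of points $x$ such that $(x,v)$ lies in the normal bundle.

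The first two facts, with $s=\tau/2$, bound the mass. The third, with the area formula, bounds $\kappa$. Together they give
$$\kappa(A)\le\mathbf M(N_A)\le C\tau^{-d}. \tag{13}$$

Also, an integrable function $u$ supported in $2\mathbb B$, viewed as a $d$-current, satisfies
$$\|u\|_1\le C\,\mathbb F(\partial u). \tag{14}$$
To see this, test $\partial u$ on $F\,dx_2\wedge\dots\wedge dx_d$, where $\partial_1F$ is any smooth function supported in $3\mathbb B$ and bounded by $1$.

**Corollary 3.** Apply Theorem 2 to $N_A-N_{A'}$ and use (1). The volume bound follows by projecting to $\mathbb R^d$ and applying (14). The bounds on curvature measures follow by testing on $f\varphi_j$. ∎

**Corollary 4.** Put $s=\tau d_H(A,A')/4$, so that $s\le\tau/2$ and $2s\le d_H(A,A')$. Then $A_s\triangle A'_s$ contains an open ball of radius $s$. By (14), the first fact above, Corollary 3 and (13),
$$s^d\le C\,\mathbb F(N_A-N_{A'})\le C\tau^{-3d}\big(\sup_Vb+\eta\big)^\alpha.$$
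This is the stated bound.

Conversely, let $\epsilon=d_H(A,A')<\tau$. The maps $\pi_{A'}|_A$ and $\pi_A|_{A'}$ move points by at most $\epsilon$. Applying $\pi_A$ to the segment from $a$ to $\pi_{A'}a$ gives a homotopy from the identity to $\pi_A\pi_{A'}$ that moves points by at most $2\epsilon$. The same holds with the shapes interchanged. So the persistence modules are $\epsilon$-interleaved in every direction. ∎

**Corollary 5.** Suppose $A$ and $A'$ have the same transform, and scale both into $\frac12\mathbb B$. Mollify an embedding $f$ with image $A$ at scale $r$. The resulting maps satisfy
$$\|f_r-f\|_\infty\le Cr,\qquad f_r\to f\ \text{in }C^1,\qquad\|f_r\|_{C^2}\le Cr^{\gamma-1},$$
where constants now depend on the embeddings.

For small $r$ the $f_r$ are uniformly bi-Lipschitz. Points $x,y$ of the image $A^r$ therefore satisfy
$$\operatorname{dist}(y-x,T_xA^r)\le Cr^{\gamma-1}|y-x|^2.$$
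By Federer's criterion [Fe1, 4.18], $A^r$ has reach at least $cr^{1-\gamma}$. Construct $A'^r$ in the same way. Stability gives $d_\infty(A^r,A'^r)\le Cr$. By Corollary 4,
$$d_H(A,A')\le Cr+Cr^{\alpha/d-4(1-\gamma)},$$
which tends to $0$ with $r$. ∎

## 7. Sharpness of Theorem 1

**The exponents.** Let $F$ be a small fixed $(d-1)$-cube centred at the origin in $\{x_d=0\}$, and let $P_h=\operatorname{conv}(F\cup\{he_d\})$. Both sets are convex. Each barcode is thus a single infinite bar starting at the minimum height.

The minima differ by at most $h$, and they differ only for $v$ within distance $Ch$ of $-e_d$. Hence
$$\sup D=d_\infty=h,\qquad\Delta=d_W\le Ch^d,\qquad d_H=h,\qquad\operatorname{vol}(F\triangle P_h)=ch.$$
So the exponents $1$ and $1/d$ cannot be improved.

**The number of directions.** Any $k$ directions miss a spherical cap of radius $ck^{-1/(d-1)}$. Rotate the pair above so that $-e_d$ is the centre of this cap, and take $h=c'k^{-1/(d-1)}$. The two shapes then have identical diagrams in all $k$ directions, while their distance is of order $k^{-1/(d-1)}$.

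**Some bound on complexity or curvature is necessary.** Stack $k$ translates of $F$ at vertical spacing $1/(2k)$, and do the same with $P_{1/(4k)}$. The symmetric difference has volume independent of $k$. Yet $d_\infty\le1/(4k)$ and $d_W\le Ck^{1-d}$.

**Hausdorff stability needs nondegeneracy.** Let $\Sigma\subset\mathbb R^3$ be the boundary of a cube, and let $a,a'$ be the centres of opposite faces. Take the lateral surface of a thin triangular prism with $[a,a']$ as one edge. Make its other two long edges slightly shorter, so that it meets $\Sigma$ only at $a$ and $a'$.

Let $A$ be the union of $\Sigma$ and this tube. Let $A'$ be the union of $\Sigma$ and the tube's two boundary loops. These are connected polyhedra with a bounded number of faces, and $d_H(A,A')\ge c$.

As the width tends to zero, the height functions converge uniformly on the two underlying complexes, and uniformly in $v$. Nonempty sublevel sets of $\Sigma$ are connected. In the limit, the tube therefore adds one essential class in degree $1$ when its lower end appears, and another when its upper end appears. The two loops add exactly the same bars, namely $[a\cdot v,\infty)$ and $[a'\cdot v,\infty)$.

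By stability, $d_\infty(A,A')\to0$. Since the number of bars is bounded, also $d_W(A,A')\to0$. Thus the hypothesis in Theorem 1(c) cannot be dropped, even for the full persistent homology transform.
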